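\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cent}{\mathrm{Cent}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\G}{\mathcal G}

\begin{document}
\title{The Maximal Number of Real Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Suppose $H$ is an algebraic subgroup of $\GL(n,\C)$, possibly disconnected, and
$\sigma$ is a real form of $H$. We determine the largest possible size of the
Galois cohomology set $H^1(\sigma,H)$. It is $a(n)=6^k$ if $n=2k$, and
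$a(n)=2\cdot6^k$ if $n=2k+1$. We solve the same problem for real subgroups of
the projective group.

As an application we find the maximal number of real forms of a smooth
hypersurface in each dimension: it is $6$ for plane curves, $20$ for surfaces
and $36$ for threefolds. We also show that an $n$-dimensional projective
manifold with finite automorphism group, whose Euler characteristic is $2^v$
times an odd integer, has at most $2^va(n)$ real forms. This is sharp for all
possible $n$ and $v$. For $n=1$ it is a theorem of Bujalance, Gromadzki and
Izquierdo.

\section{Introduction}

Suppose $X$ is a complex projective variety, or a complex vector space with some
tensors. If $X$ has a real form $\sigma$, its real forms are parametrized by
$H^1(\sigma,\Aut(X))$. This set is finite when $\Aut(X)$ is an algebraic group
\cite{BS}, although it can be infinite in general \cite{L}. It is natural to
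ask how large it can be in the finite case.

For curves this question has a long history. Natanzon showed that a curve of
genus $g\ge2$ has at most $2(\sqrt g+1)$ real forms with real points \cite{N}.
Gromadzki and Izquierdo found that for even $g$ the maximum is $4$ \cite{GI}.
Bujalance, Gromadzki and Izquierdo then proved the sharp bound $2^{v+1}$, where
$2^v$ is the largest power of $2$ dividing $2g-2$; see \cite{BGI} and
\cite[Chapter 2]{BCGG}.

Much less is known in higher dimension. Van der Geer and Yu gave bounds in terms
of the automorphism group and its Sylow $2$-subgroup \cite{GY}. They deduced
that a smooth plane curve has at most $8$ real forms. Exact counts are available
for the Fermat hypersurfaces, by work of Sasaki, and for the Delsarte and Klein
hypersurfaces; see \cite{LV}.

We give sharp answers in all dimensions. They involve two functions:
\begin{equation}
\label{e:ab}
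\begin{aligned}
a(2k)&=6^k, & a(2k+1)&=2\cdot 6^k,\\
b(2k)&=\tfrac12(6^k+2^k),\qquad & b(2k+1)&=6^k.
\end{aligned}
\end{equation}

\begin{theorem}
\label{t:linear}
Suppose $H$ is an algebraic subgroup of $\GL(n,\C)$, and $\tau$ is a
holomorphic or antiholomorphic automorphism of $H$ with $\tau^2=1$. Then
$|H^1(\tau,H)|\le a(n)$. For every $n$ equality holds for some finite group
$H$, with $\tau$ complex conjugation of matrices.
\end{theorem}

We do not assume that $\tau$ extends to $\GL(n,\C)$; this is needed for Theorem
\ref{t:euler}. The diagonal group $\{\pm1\}^n$ suggests the answer $2^n$, but
this is already too small for $n=2$. The Theorem implies that a homogeneous
polynomial in $n$ variables, or an $n$-dimensional Lie algebra, has at most
$a(n)$ real forms. See Corollary \ref{c:tensors}.

A real structure on $\PP^{n-1}$ acts on $\PGL(n,\C)$ by conjugation.

\begin{theorem}
\label{t:projective}
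Suppose $\sigma$ is a real structure on $\PP^{n-1}$, and $H$ is a
$\sigma$-stable algebraic subgroup of $\PGL(n,\C)$. Then
$|H^1(\sigma,H)|\le b(n)$. For every $n$ equality holds for some finite group
$H$.
\end{theorem}

\begin{theorem}
\label{t:hyper}
Suppose $n\ge3$, $d\ge3$, and $(n,d)\ne(3,3),(4,4)$. A smooth hypersurface of
degree $d$ in $\PP^{n-1}$ has at most $b(n)$ real forms. If $d$ is a
sufficiently large multiple of $4$ this bound is attained.
\end{theorem}

In particular the bound $8$ for plane curves can be replaced by $6$, and by
nothing smaller.

Now suppose $X$ is a compact, connected complex manifold. A \emph{real
structure} on $X$ is an antiholomorphic involution, and two are
\emph{equivalent} if they are conjugate by $\Aut(X)$. For projective $X$ the
equivalence classes are the real forms. Write $e(X)$ for the topological Euler
characteristic.

\begin{theorem}
\label{t:euler}
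Suppose $X$ has dimension $n$, the group $\Aut(X)$ has finitely many components,
and $e(X)$ is $2^v$ times an odd integer. Then $X$ has at most $2^va(n)$
inequivalent real structures.

Suppose $n\ge2$ and $v\ge0$, with $v\ge1$ if $n$ is odd. Then equality holds for
some projective manifold with ample canonical bundle.
\end{theorem}

If $n$ is odd $e(X)$ is even, so no case is missing. The hypothesis on $\Aut(X)$
holds for manifolds of general type and for Fano manifolds. There is a version
for all compact K\"ahler manifolds with a fixed K\"ahler class (Section
\ref{s:manifolds}). The Theorem gives no information when $e(X)=0$.

Here is an outline of the proofs. We first replace the group by a maximal
compact subgroup, on which it no longer matters whether $\tau$ is holomorphic or
antiholomorphic. This is the method of Borel and Serre \cite{BS}. Adams and
Ta\"ibi used it to identify the Galois and Cartan cohomology of disconnected
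reductive groups \cite[Section 4]{AT}. We then pass to a finite $2$-group, as in
\cite{GI,GY}. A maximal abelian normal subgroup gives a permutation group $W$ of
degree at most $n$, and we prove
$$
|H^1(\tau,H)|\le\sum_x2^{\cyc(x)}.
$$
Here $x$ runs over the conjugacy classes of $W$, and $\cyc(x)$ is the number of
cycles. The point is that $\tau$ has disappeared from the right hand side. In
Section \ref{s:perm} we find the maximum of this sum.

Counting classes by means of commuting pairs is a standard device \cite{Ga}. So
is induction over the orbits and blocks of a permutation group \cite{KR}.

\section{Preliminaries on Involutions}
\label{s:prelim}

Suppose $A$ is a subgroup of index $2$ in a group $\Gamma$. Write $h(\Gamma,A)$
for the number of $A$-conjugacy classes of involutions in $\Gamma\setminus A$.
These are also their $\Gamma$-conjugacy classes, since each such involution
centralizes itself. If $\tau$ is an automorphism of $H$ with $\tau^2=1$, the map
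$g\mapsto g\tau$ gives
\begin{equation}
\label{e:H1}
|H^1(\tau,H)|=h(H\rtimes\Z/2\Z,H).
\end{equation}
See \cite[Section I.5]{S} for nonabelian cohomology.

The following Lemma is a variant of the reductions in \cite{BS}.

\begin{lemma}
\label{l:finite}
Suppose $\G$ is a Lie group with finitely many components. Then some finite
$2$-subgroup $\Gamma$ meets every conjugacy class of involutions of $\G$. In
particular, if $H$ has index $2$ in $\G$ and $h(\G,H)\ne0$, then
$h(\G,H)\le h(\Gamma,\Gamma\cap H)$.
\end{lemma}

\begin{proof}
There is a compact subgroup $K$ containing a conjugate of every compact subgroup
of $\G$ \cite[Ch.\ XV, Theorem 3.1]{Ho}. So it is enough to consider involutions
$x\in K$.

Let $S$ be a maximal torus of $(K^0)^x$, and let $L$ be its centralizer in
$K^0$. Then $L$ is connected and $x$-stable. By maximality of $S$, $x$ fixes no
nonzero element of the derived algebra of $\mathrm{Lie}(L)$. Thus $x$ acts by
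$-1$ on this semisimple algebra, which is therefore zero. So $L$ is a maximal
torus normalized by $x$. Fix a maximal torus $T$ of $K^0$, with normalizer $N$
in $K$. After conjugating we may assume $x\in N$.

The finite group $N/T$, of order $m$ say, has $H^2(N/T,T)$ killed by $m$. Since
$T$ is divisible, the class of the extension $N$ comes from the $m$-torsion
$T[m]$. Therefore $N=TF$ for a finite subgroup $F$.

Write $x=tf$ with $t\in T$, $f\in F$. Then $f$ acts on $T$ with square $1$, and
$T=T^f\cdot(1-f)T$. Conjugating $x$ by $T$ we may assume $t\in T^f$. Now $x^2=1$
says $t^2=f^{-2}$, so $x$ lies in the finite group $T[2|F|]\,F$. Take $\Gamma$
to be a Sylow $2$-subgroup of this group.
\end{proof}

Suppose $G$ is a finite group, $W$ is a normal subgroup, $C$ is a coset of $W$,
and $\eta$ is a class function on $G$. Let $S(C,\eta)$ be the sum of $\eta$ over
representatives of the $W$-conjugacy classes in $C$. Thus
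\begin{equation}
\label{e:S}
S(C,\eta)=\frac1{|W|}\sum_{x\in C}\eta(x)\,|\Cent_W(x)|.
\end{equation}

\begin{lemma}
\label{l:abelian}
Suppose $A$ has index $2$ in a finite group $\Gamma$, and $D\subset A$ is
abelian and normal in $\Gamma$. Let $G=\Gamma/D$, $W=A/D$ and $E=D[2]$. For
$x\in G$ let $\eta(x)=|E^x|$ if $x^2=1$, and $\eta(x)=0$ otherwise. Then
$h(\Gamma,A)\le S(G\setminus W,\eta)$.
\end{lemma}

\begin{proof}
Every involution in $\Gamma\setminus A$ is $A$-conjugate to one lying over a
chosen representative $x$ of a $W$-class, with $x^2=1$. If there is an
involution over $x$, the $D$-classes of such involutions are parametrized by
$Z/(1-x)D$, where $Z=\ker(1+x)$ and $D$ is written additively. Since
$(1-x)Z=2Z$, their number is at most $|Z/2Z|=|Z[2]|=|E^x|$.
\end{proof}

The next Lemma is what removes the dependence on $\tau$.

\begin{lemma}
\label{l:untwist}
Suppose $G$ acts on a finite set $E$, and let $\chi(x)=|E^x|$. Then
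$S(C,\chi)\le S(W,\chi)$ for every coset $C$ of $W$.
\end{lemma}

\begin{proof}
By \eqref{e:S}, $|W|\,S(C,\chi)$ is the number of triples
$(x,y,e)\in C\times W\times E$ with $xy=yx$ and $xe=e$. Fix $(y,e)$. The set of
possible $x$ is either empty or a coset of the subgroup
$\{x\in W\mid xy=yx,\ xe=e\}$. For $C=W$ it is this subgroup.
\end{proof}

\begin{lemma}
\label{l:weights}
Suppose $\Gamma$ is a finite $2$-group, and $A$ is a normal subgroup with a
faithful representation on $\C^n$. There is an abelian subgroup $D\subset A$,
normal in $\Gamma$ and containing the center of $A$, such that $A/D$ acts
faithfully on the set $\Lambda$ of characters of $D$ occurring in $\C^n$.
\end{lemma}

\begin{proof}
Choose $D$ maximal among the abelian subgroups of $A$ which are normal in
$\Gamma$. If $\Cent_A(D)\ne D$, the normal subgroup $\Cent_A(D)/D$ of the
$2$-group $\Gamma/D$ contains a nontrivial central element $zD$. Then
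$\langle D,z\rangle$ contradicts maximality. So $\Cent_A(D)=D$. The characters
in $\Lambda$ separate the points of $D$, so an element of $A$ fixing all of them
lies in $\Cent_A(D)$.
\end{proof}

\section{Permutation Groups}
\label{s:perm}

Suppose $x$ is a permutation of a nonempty finite set $\Omega$, with $\cyc(x)$
cycles, including fixed points. Define
$$
\phi(x)=2^{\cyc(x)},\qquad
\psi(x)=
\begin{cases}
\phi(x)&x^2=1,\ x\text{ has a fixed point},\\
2\phi(x)&x^2=1,\ x\text{ has no fixed point},\\
0&x^2\ne1.
\end{cases}
$$
Then $\phi(x)$ is the number of fixed points of $x$ on $\{\pm1\}^\Omega$. If
$x^2=1$ then $\psi(x)/2$ is the number of fixed points on
$\{\pm1\}^\Omega/\pm1$. Indeed the equation $x\epsilon=-\epsilon$ has $\phi(x)$
solutions if $x$ has no fixed point, and none otherwise.

\begin{proposition}
\label{p:perm}
Suppose $G$ is a $2$-group of permutations of $n\ge1$ points, $W$ is a normal
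subgroup, and $C$ is a coset of $W$. Then
\begin{enumerate}
\item $S(C,\phi)\le a(n)$,
\item $S(C,\psi)\le 2b(n)$.
\end{enumerate}
\end{proposition}

We need one numerical estimate. For $k$ a power of $2$, let $P_k$ be a Sylow
$2$-subgroup of the symmetric group $S_k$. It has order $2^{k-1}$, and
$P_{2k}=P_k\wr\Z/2\Z$. Set
$$
R_k=\sum_{x\in P_k}4^{\cyc(x)}.
$$

\begin{lemma}
\label{l:R}
We have $R_k+4^k\le6^k$ for $k\ge2$, and $R_k+\frac52\,4^k\le6^k$ for $k\ge4$.
\end{lemma}

\begin{proof}
Let $s$ be the generator of $\Z/2\Z$ in $P_{2k}$. The element $(x,y)s$ has as
many cycles as $xy$. Therefore $R_{2k}=R_k^2+2^{k-1}R_k$. From $R_1=4$ we get
$R_2=20$ and $R_4=440$, which gives the first case of each inequality. For
$\lambda\ge1$ the recursion gives
$R_{2k}+\lambda4^{2k}\le(R_k+\lambda4^k)^2$, and the rest follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:perm}]
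We use induction on $n$. For $n\le2$ it is enough to sum over all of $S_n$. The
sums of $\phi$ and $\psi$ are $2$ and $2$ for $n=1$, and $6$ and $8$ for $n=2$.
So assume $n\ge3$. We may assume $G$ is generated by $W$ and $C$.

\medskip
\noindent\emph{The intransitive case.}
Write $\Omega=\Omega_1\sqcup\Omega_2$, with $\Omega_i$ stable under $G$ and of
size $n_i\ge1$. Write $x_i$ for the restriction of $x$ to $\Omega_i$. Let $W_1$
and $C_1$ be the images of $W$ and $C$ on $\Omega_1$, and let $K$ be the kernel
of $W\to W_1$. Then $K$ is normal in $G$ and acts faithfully on $\Omega_2$.

Choose elements $x\in C$ whose restrictions $x_1$ represent the $W_1$-classes in
$C_1$. Every $W$-class in $C$ meets one of the cosets $Kx$, and restriction
identifies $Kx$ with the coset $Kx_2$ on $\Omega_2$. So for any class function
$\eta\ge0$,
\begin{equation}
\label{e:fiber}
S(C,\eta)\le\sum_xS\bigl(Kx_2,\ y\mapsto\eta(x_1,y)\bigr).
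\end{equation}
Since $\phi(x_1,y)=\phi(x_1)\phi(y)$, induction gives
$S(C,\phi)\le a(n_1)a(n_2)\le a(n)$. This proves (1).

If $G$ has a fixed point then $\psi\le\phi$ on $G$, and (2) follows from
$a(n)\le2b(n)$. Otherwise all orbits have even size, so $n_i=2k_i$. Let
$w(x)=\phi(x)$ if $x^2=1$, and $w(x)=0$ otherwise, and set $u=\psi-w$. Then
$0\le u\le w\le\phi$, and both $w$ and $u$ are multiplicative over
$\Omega_1\sqcup\Omega_2$. Hence
$$
\psi(x_1,y)=(w-u)(x_1)\,w(y)+u(x_1)\,\psi(y).
$$
By induction the term of \eqref{e:fiber} indexed by $x$ is at most
$$
(w-u)(x_1)\,6^{k_2}+u(x_1)(6^{k_2}+2^{k_2})
=(6^{k_2}-2^{k_2})\,w(x_1)+2^{k_2}\psi(x_1).
$$
Summing over $x$ and using induction again,
$$
S(C,\psi)\le(6^{k_2}-2^{k_2})6^{k_1}+2^{k_2}(6^{k_1}+2^{k_1})=2b(n).
$$

\medskip
\noindent\emph{The transitive case.}
Now $n=2k$, where $k\ge2$ is a power of $2$. Let $G_0$ be a subgroup of index
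$2$ containing the stabilizer of a point. It has two orbits $\Omega_1,\Omega_2$
of size $k$, which are interchanged by every $y\notin G_0$. Its image on
$\Omega_1$ lies in a copy of $P_k$.

Suppose $y\in G\setminus G_0$. An element $x\in\Cent_{G_0}(y)$ is determined by
$x_1\in P_k$, and $\cyc(x)=2\,\cyc(x_1)$. Therefore
\begin{equation}
\label{e:cent}
|\Cent_{G_0}(y)|\le2^{k-1},\qquad\sum_{x\in\Cent_{G_0}(y)}\phi(x)\le R_k.
\end{equation}
An involution without fixed points has $\phi(x)=2^k$, so
\begin{equation}
\label{e:centpsi}
\sum_{x\in\Cent_{G_0}(y)}\psi(x)\le R_k+2^{2k-1}.
\end{equation}

Let $W_0=W\cap G_0$. Split $C$ into $C'=C\cap G_0$ and $C''=C\setminus G_0$.
Each of these is empty or a coset of $W_0$. Let $\eta$ be $\phi$ or $\psi$.

By \eqref{e:S} and \eqref{e:cent}, $C''$ contains at most $2^{k-1}$ classes
under $W_0$, hence also under $W$. Its elements have at most $k$ cycles. So
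$C''$ contributes at most $2^{2k-1}$ to $S(C,\phi)$, and at most $2^{2k}$ to
$S(C,\psi)$.

If $W=W_0$ then $C'$ is empty, because $W$ and $C$ generate $G$. Otherwise
$W_0$ has index $2$ in $W$. Separating $\Cent_W(x)$ into its parts inside and
outside $W_0$, the contribution of $C'$ to \eqref{e:S} is
$$
\frac12\cdot\frac1{|W_0|}\sum_{x\in C'}\eta(x)|\Cent_{W_0}(x)|
+\frac1{|W|}\sum_{y\in W\setminus W_0}\ \sum_{x\in C'\cap\Cent_{G_0}(y)}\eta(x).
$$
The first term is bounded by the intransitive case, applied to $G_0$. The second
is at most half the bound in \eqref{e:cent} or \eqref{e:centpsi}. Altogether
\begin{align*}
S(C,\phi)&\le\tfrac12\,6^k+\tfrac12\bigl(R_k+4^k\bigr),\\
S(C,\psi)&\le\tfrac12\,(6^k+2^k)+\tfrac12\bigl(R_k+\tfrac52\,4^k\bigr).
\end{align*}
By Lemma \ref{l:R} this proves (1) for $k\ge2$, and (2) for $k\ge4$.

It remains to prove (2) for $n=4$. On $P_4$, the dihedral group of order $8$,
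$\psi$ is $16$ at the identity, $8$ at every involution, and $0$ elsewhere. If
$|W|\le4$ then $C$ has at most four elements. If $W=P_4$ then $C=W$, which has
three classes of involutions. In either case
$S(C,\psi)\le16+3\cdot8=2b(4)$.
\end{proof}

\section{Linear and Projective Groups}
\label{s:bounds}

\begin{proposition}
\label{p:linear}
Suppose $\G$ is a Lie group with finitely many components, and $H$ is a subgroup
of index $2$. Assume every finite $2$-subgroup of $H$ has a faithful complex
representation of dimension $n$. Then $h(\G,H)\le a(n)$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:finite} it is enough to bound $h(\Gamma,A)$, where $\Gamma$ is a
finite $2$-group and $A\subset\GL(n,\C)$ has index $2$. Choose $D$ and $\Lambda$
by Lemma \ref{l:weights}. Let $G=\Gamma/D$, $W=A/D$, $E=D[2]$ and
$\chi(x)=|E^x|$.

The group $G$ acts on $E$, though not necessarily on $\Lambda$. The subgroup $W$
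acts faithfully on $\Lambda$, and evaluation of characters embeds $E$ in
$\{\pm1\}^\Lambda$, equivariantly for $W$. So $\chi\le\phi$ on $W$. By Lemma
\ref{l:abelian}, Lemma \ref{l:untwist} and Proposition \ref{p:perm}(1),
$$
h(\Gamma,A)\le S(G\setminus W,\chi)\le S(W,\chi)\le S(W,\phi)\le a(|\Lambda|).
$$
Finally $|\Lambda|\le n$, and $a$ is increasing.
\end{proof}

Together with \eqref{e:H1} this gives the inequality in Theorem \ref{t:linear}.
The inequality in Theorem \ref{t:projective} is a special case of the next
result.

\begin{proposition}
\label{p:projective}
Suppose $\G$ is a Lie group with finitely many components, acting faithfully on
$\PP^{n-1}$ by holomorphic and antiholomorphic maps. Assume the subgroup $H$ of
holomorphic elements has index $2$. Then $h(\G,H)\le b(n)$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:finite} we may assume $\G$ is a finite $2$-group. Consider the
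linear and antilinear maps of $\C^n$ which induce an element of $\G$, and whose
matrix has determinant $1$. They form a finite group mapping onto $\G$. Let
$\Gamma$ be a Sylow $2$-subgroup, $A$ its subgroup of linear elements, and $Z$
its subgroup of scalars. Then $\G=\Gamma/Z$ and $H=A/Z$.

Choose $D$ and $\Lambda$ by Lemma \ref{l:weights}, so $Z\subset D$. Let
$G=\Gamma/D$, $W=A/D$ and $E=(D/Z)[2]$. This time all of $G$ acts on $\Lambda$,
by permuting the weight spaces of $D$. Since $W$ acts faithfully, $G\setminus W$
maps bijectively to a coset $C$ of $W$ in the image of $G$.

Suppose $t\in D$ and $t^2\in Z$. Then $t$ acts on the weight space of $\lambda$
by $\zeta\epsilon_\lambda$, where $\zeta\in\C^\times$ and
$\epsilon_\lambda=\pm1$. Sending $t$ to $\epsilon$ embeds $E$ in
$\{\pm1\}^\Lambda/\pm1$. This embedding is equivariant for $G$, because the
signs are real. So $|E^x|\le\psi(x)/2$ whenever $x^2=1$. Apply Lemma
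\ref{l:abelian} to $D/Z\subset\G$, and then Proposition \ref{p:perm}(2):
$$
h(\G,H)\le\tfrac12S(C,\psi)\le b(|\Lambda|).
$$
Again $|\Lambda|\le n$, and $b$ is increasing.
\end{proof}

\section{Extremal Groups}
\label{s:extremal}

In this section $\sigma$ is complex conjugation of matrices, and $\mu_d$ is the
group of $d$-th roots of unity. Let
$$
s=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
t=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
P=\mu_4\cdot\{1,s,t,st\}.
$$
This is the Pauli group, of order $16$ and exponent $4$. Define block diagonal
subgroups $Q_n$ of $\GL(n,\C)$ by
$$
Q_{2k}=P^k,\qquad Q_{2k+1}=P^k\times\mu_4.
$$
The scalars in $Q_n$ are $\mu_4$. Let $\overline Q_n=Q_n/\mu_4$, a subgroup of
$\PGL(n,\C)$.

\begin{lemma}
\label{l:Q}
$|H^1(\sigma,Q_n)|=a(n)$ and $|H^1(\sigma,\overline Q_n)|=b(n)$.
\end{lemma}

\begin{proof}
The group $P/\pm1$ is abelian, and $\sigma$ acts trivially on it. So
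$\gamma g\sigma(\gamma)^{-1}=\pm g$ for $g,\gamma\in P$, and $\gamma=i$ gives
$-g$. Thus the twisted conjugacy classes of $P$ are the eight pairs $\{\pm g\}$.
We have $g\sigma(g)=-1$ for the two pairs in $\mu_4\,st$, and $g\sigma(g)=1$ for
the other six. Hence $|H^1(\sigma,P)|=6$. Since $|H^1(\sigma,\mu_4)|=2$, the
first formula follows.

If $n=2k+1$ then $\overline Q_n\simeq P^k$, compatibly with $\sigma$, which
gives $6^k$. Suppose $n=2k$. An element $g\in P^k$ defines a cocycle in
$\overline Q_n$ if and only if $g\sigma(g)$ is a scalar, necessarily $\pm1$.
There are $6^k+2^k$ twisted classes of such elements. The scalar $-1$ fixes each
of them, and $i$ fixes none, since $ig\ne\pm g$ in $P$. So they give
$\frac12(6^k+2^k)$ classes in $\overline Q_n$.
\end{proof}

This completes the proofs of Theorems \ref{t:linear} and \ref{t:projective}. For
the applications we realize these groups as stabilizers, by a standard dimension
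count. Let $V_d$ be the space of $Q_n$-invariant homogeneous polynomials of
degree $d$ on $\C^n$. It is defined over $\R$, so its real points are Zariski
dense.

\begin{lemma}
\label{l:generic}
Suppose $n\ge2$, and $d$ is a sufficiently large multiple of $4$. Then $V_d$ has
no base points on $\PP^{n-1}$. A general $f\in V_d$ is nonsingular, its
stabilizer in $\GL(n,\C)$ is $\mu_dQ_n$, and the stabilizer of the hypersurface
$f=0$ in $\PGL(n,\C)$ is $\overline Q_n$.
\end{lemma}

\begin{proof}
Let $m=n^2+1$, and assume $d\ge2m|Q_n|$. Suppose $z_1,\dots,z_{2m}$ are nonzero
vectors whose lines lie in distinct $Q_n$-orbits. We claim the evaluations at
the $z_j$ are linearly independent on $V_d$.

There is a product $p$ of $d$ linear forms with $p(z_1)=1$, vanishing on all of
the other lines in these orbits. Let $f=\sum_{q\in Q_n}p\circ q$. Then
$f(z_j)=0$ for $j>1$. If $q$ preserves $\C z_1$ it acts there by a fourth root
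of unity, so $p(qz_1)=1$. Therefore $f(z_1)\ne0$. This proves the claim. In
particular there are no base points, and a general $f$ is nonsingular by
Bertini's theorem.

Suppose $\gamma\in\GL(n,\C)$ is not in $\C^\times Q_n$. For general $z$ the
lines of $z$ and $\gamma z$ are in different orbits. So we can choose
$z_1,\dots,z_m$ such that the $2m$ lines of $z_j$ and $\gamma z_j$ are in
distinct orbits. By the claim, the condition $f\circ\gamma=f$ has codimension at
least $m$ in $V_d$. Since $m>\dim\GL(n,\C)$, a general $f$ is fixed by no such
$\gamma$. Its stabilizer is therefore $\mu_dQ_n$. The last statement follows by
rescaling $\gamma$.
\end{proof}

\section{Applications}
\label{s:applications}

\subsection{Polynomials and algebras}

A real form of a homogeneous polynomial $f$ in $n$ variables is a
$\GL(n,\R)$-orbit of real polynomials in the $\GL(n,\C)$-orbit of $f$.

\begin{corollary}
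\label{c:tensors}
Each of the following complex objects has at most $a(n)$ real forms:
\begin{enumerate}
\item an $n$-dimensional vector space with a finite collection of tensors, for
example a Lie algebra, an associative algebra or a homogeneous polynomial;
\item a nilpotent Lie algebra with $n$ generators, or a finite dimensional
commutative local algebra of embedding dimension $n$;
\item a polarized abelian variety of dimension $n$.
\end{enumerate}
For every $n$ some nonsingular homogeneous polynomial in $n$ variables has
exactly $a(n)$ real forms.
\end{corollary}

\begin{proof}
We may assume there is a real form $\sigma$. The real forms are then
parametrized by $H^1(\sigma,H)$, where $H$ is the automorphism group
\cite[Section III.1]{S}. In each case $H$ is a linear algebraic group, and its
finite subgroups act faithfully in dimension $n$. In (2) use the space of
generators, the action on which has unipotent kernel. In (3) use the tangent
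space at the origin. Now apply Proposition \ref{p:linear}.

For $n=1$ the polynomial $x^2$ has two real forms. For $n\ge2$ take $d=4d'$,
with $d'$ odd and large, and a real $f$ as in Lemma \ref{l:generic}. Its
stabilizer is $\mu_{d'}\times Q_n$. Since $H^1(\sigma,\mu_{d'})=1$, it has
$a(n)$ real forms by Lemma \ref{l:Q}.
\end{proof}

\subsection{Hypersurfaces}

\begin{proof}[Proof of Theorem \ref{t:hyper}]
Every isomorphism between two such hypersurfaces preserves $\mathcal O(1)$, and
so comes from $\PGL(n,\C)$. For $n\ge5$ this is the Lefschetz theorem. For $n=4$
it holds because the canonical bundle is $\mathcal O(d-4)$ and the Picard group
is torsion free. For $n=3$ it is the classical uniqueness of the plane model of
a smooth curve of degree $d\ge4$.

Apply this to a hypersurface $X$ and its complex conjugate. All holomorphic and
antiholomorphic automorphisms of $X$ then extend uniquely to $\PP^{n-1}$, and
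the bound follows from Proposition \ref{p:projective}. For a real $f$ as in
Lemma \ref{l:generic}, the hypersurface $f=0$ has automorphism group
$\overline Q_n$. It has $b(n)$ real forms by Lemma \ref{l:Q}.
\end{proof}

\subsection{Compact complex manifolds}
\label{s:manifolds}

\begin{proposition}
\label{p:euler}
Suppose $X$ is a compact, connected complex manifold of dimension $n\ge1$, and
$e(X)$ is $2^v$ times an odd integer. Let $\G$ be a Lie group with finitely many
components, acting faithfully on $X$ by holomorphic and antiholomorphic maps.
Assume the subgroup $H$ of holomorphic elements has index $2$. Then
$h(\G,H)\le2^va(n)$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:finite} we may assume $\G$ is a finite $2$-group. Choose an
equivariant triangulation of $X$ \cite{I}. Then $e(X)$ is an alternating sum of
sizes of orbits of simplices. These sizes are powers of $2$, so one of them is
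at most $2^v$. Taking a barycenter, we obtain a point $x$ whose orbit $\Omega$
has at most $2^v$ elements.

Fix $y\in\Omega$, and let $B$ be the subgroup of $H$ fixing both $x$ and $y$.
Suppose $c$ is an antiholomorphic involution in $\G$ with $c(x)=y$. Then
$c(y)=x$, so $c$ normalizes $B$, and any other such involution lies in $Bc$.
The finite group $B$ acts faithfully on the tangent space at $x$, because it is
locally linearizable and $X$ is connected. By Proposition \ref{p:linear},
applied to $B\cup Bc$, the involutions taking $x$ to $y$ fall into at most
$a(n)$ classes. Now sum over $y$.
\end{proof}

This gives the inequality in Theorem \ref{t:euler}. If $X$ has a K\"ahler class
$\kappa$, the group $\Aut(X,\kappa)$ always has finitely many components
\cite{F,Li}. So the same bound holds, with no assumption on $\Aut(X)$, for real
structures with $\sigma^*\kappa=-\kappa$, up to conjugacy by $\Aut(X,\kappa)$.

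\begin{proof}[Proof of sharpness in Theorem \ref{t:euler}]
First suppose $n=2k$. Let $Q=P^k\times1\subset Q_{n+1}$, which maps
isomorphically to $\overline Q_{n+1}$. Let $l$ be a large multiple of $4$. Set
$m_0=3$, and $m_j=2$ for $1\le j\le v$. Choose general real $Q_{n+1}$-invariant
polynomials $f_0,\dots,f_v$ on $\C^{n+1}$, with $f_j$ of degree $m_jl$. By Lemma
\ref{l:generic} and Bertini's theorem, their zero sets $B_j\subset\PP^n$ are
smooth with normal crossings, and $B_0$ has stabilizer $Q$. Define
$$
X=\{y_j^{m_j}=f_j(x)\mid 0\le j\le v\}\subset\PP(1,\dots,1,l,\dots,l).
$$
This is a smooth real variety, and $\pi:X\to\PP^n$ is a Galois cover with group
$\Delta=\mu_3\times\mu_2^v$.

We compute $e(X)$. The fiber over $p$ has
$\prod_j\bigl(m_j+(1-m_j)1_{B_j}(p)\bigr)$ points. Writing
$B_J=\bigcap_{j\in J}B_j$, this gives
$$
e(X)=\sum_Je(B_J)\prod_{j\notin J}m_j\prod_{j\in J}(1-m_j).
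$$
The Euler characteristic of the smooth complete intersection $B_J$ is divisible
by its degree $\prod_{j\in J}m_jl$. So every term with $J\ne\emptyset$ is
divisible by $2^vl$. The remaining term is $3\cdot2^v(n+1)$. Therefore $e(X)$ is
$2^v$ times an odd integer.

Next we compute $\Aut(X)$. Let $M=\pi^*\mathcal O(1)$. The canonical bundle of
$X$ is $M^{(v+2)l-n-1}$, which is ample. As a smooth weighted complete
intersection of dimension at least $2$, $X$ has no nontrivial \'etale covers
\cite[Theorem 3.2.4]{D}. Its Picard group is therefore torsion free, and every
automorphism preserves $M$.

The sheaf $\pi_*\mathcal O_X$ is the sum of $\mathcal O$ and line bundles of
degree at most $-l$. Hence $H^0(X,M)=H^0(\PP^n,\mathcal O(1))$, and every
automorphism of $X$ descends to $\PP^n$. It preserves $B_0$, which is the locus
where the ramification index is divisible by $3$. This gives a map
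$\Aut(X)\to Q$ with kernel $\Delta$. On the other hand $Q$ acts on $X$ through
the variables $x$, commuting with $\Delta$. So
$$
\Aut(X)=Q\times\mu_3\times\mu_2^v,
$$
with complex conjugation acting on each factor. By Lemma \ref{l:Q}, $X$ has
$6^k\cdot2^v$ real forms.

Now suppose $n\ge3$ is odd and $v\ge1$. Let $Y$ be the manifold just constructed
for the pair $(n-1,v-1)$. By \cite{GI} there is a curve $C$ of even genus
$g\ge2$ with four real forms. Let $X=Y\times C$. Since $e(C)\equiv2\pmod4$,
$e(X)$ is $2^v$ times an odd integer.

The manifold $Y$ has no holomorphic $1$-forms, so the projection $X\to C$ is the
map onto the Albanese image, and is preserved by $\Aut(X)$. As $\Aut(Y)$ is
finite, it follows that $\Aut(X)=\Aut(Y)\times\Aut(C)$. Thus $X$ has at least,
and so exactly, $4\cdot2^{v-1}a(n-1)=2^va(n)$ real forms.
\end{proof}

\section{Table}

The first row gives the maximal number of real forms of a homogeneous polynomial
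in $n$ variables. For $n\ge3$ the second gives the maximum for the smooth
hypersurfaces in $\PP^{n-1}$ of Theorem \ref{t:hyper}.

\medskip
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$n$&1&2&3&4&5&6&7&8\\\hline
$a(n)$&2&6&12&36&72&216&432&1296\\\hline
$b(n)$&1&4&6&20&36&112&216&656\\\hline
\end{tabular}
\end{center}

\end{document}
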